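# The Sharp Pricing Query Complexity of Regular Distributions, for Every Number of Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paes Leme, Sivan, Teng and Worah showed that $\tilde O(\varepsilon^{-2})$ pricing queries find an $\varepsilon$-optimal price for a regular distribution on $[0,1]$. We show that with $r$ rounds of queries and failure probability $\delta$, the complexity is
$$\Theta\big(\varepsilon^{-2-2/(3^r-1)}\log(1/\delta)\big),$$
with constants independent of $\varepsilon$, $\delta$ and $r$. In particular, the fully adaptive complexity is $\Theta(\varepsilon^{-2}\log(1/\delta))$, and $\log_3\log(1/\varepsilon)\pm O(1)$ rounds are necessary and sufficient to attain it. We also show that the minimax regret of pricing a regular buyer for $T$ periods is $\Theta(\sqrt T)$, with no logarithmic factor.

## 1. Introduction

A buyer's value $v$ has an unknown distribution on $[0,1]$. Write
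$$Q(p)=\Pr[v\ge p],\qquad \mathrm{Rev}(p)=pQ(p),\qquad R=\max_p\mathrm{Rev}(p),$$
and fix a maximizer $p^*$. A price $p$ is *$\varepsilon$-optimal* if $\mathrm{Rev}(p)\ge R-\varepsilon$.

Let $v(q)=\max\{p:Q(p)\ge q\}$. As in [1], the distribution is *regular* if $q\,v(q)$ is concave on $(0,1]$. No density is assumed. Monotone hazard rate (MHR) distributions are regular.

A *pricing query* at $p$ reveals $\mathbf 1\{v\ge p\}$ for a fresh value $v$. An *$r$-round algorithm* submits at most $r$ batches of queries. The prices in a batch, and its size, may depend on earlier batches and on internal randomness. The case $r=\infty$ is full adaptivity.

Let $N_r(\varepsilon,\delta)$ be the least total query budget with which an $r$-round algorithm finds an $\varepsilon$-optimal price with probability at least $1-\delta$, for every regular distribution on $[0,1]$.

### Previous results

- The main theorem of Paes Leme, Sivan, Teng and Worah [1] is $N_\infty(\varepsilon,1/2)=\tilde O(\varepsilon^{-2})$. Their analysis gives $O(\log^3(1/\varepsilon))$ rounds and $O(\varepsilon^{-2}\log^4(1/\varepsilon))$ queries. They prove a lower bound of $\Omega(\varepsilon^{-2})$, even for MHR distributions.
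- Singla and Wang [2] obtain cumulative regret $\tilde O(\sqrt T)$ for regular distributions. Lower bounds of order $\sqrt T$ for posted pricing go back to Kleinberg and Leighton [3].
- For a $(1-\eta)$-multiplicative approximation, Tang, Wang and Zhang [4] use $\tilde O(H\eta^{-2})$ queries for regular distributions on $[1,H]$.
- Jin, Tang, Wang and Zhang [5] settle the multiplicative problem when one value sample is given. The complexity is $\Theta(\eta^{-2}\log(1/\delta))$ for MHR distributions and $\Theta(\eta^{-3}\log(1/\delta))$ for regular ones. Their introduction notes that the known additive bounds have logarithmic gaps.

Two results on noisy one-dimensional convex optimization are also close to ours. Carpentier, Rouyer, Tsybakov and Akhavan [6] obtain error $O(\sqrt{\log(1/\delta)/n}\,(\log\log(1/\delta))^2)$ from $n$ adaptive evaluations. Duchi, Ruan and Yun [7] study batched optimization of Lipschitz convex functions. The rate $n^{-(1-3^{-r})/2}$, which corresponds to our exponent, appears there up to subpolynomial factors. Regular revenue curves, however, need be neither concave nor Lipschitz.

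### New results

Put $\alpha_r=2/(3^r-1)$ and $\alpha_\infty=0$. All implied constants are universal, and we do not optimize them.

**Theorem 1.** For all $r\in\{1,2,\dots,\infty\}$, $0<\varepsilon\le10^{-5}$ and $0<\delta\le1/2$,
$$N_r(\varepsilon,\delta)=\Theta\big(\varepsilon^{-2-\alpha_r}\log(1/\delta)\big).$$
The lower bound holds even for MHR distributions.

| Rounds | $1$ | $2$ | $3$ | $\ge\log_3(1+\log(1/\varepsilon))$ |
|---|---|---|---|---|
| Order of $N_r/\log(1/\delta)$ | $\varepsilon^{-3}$ | $\varepsilon^{-9/4}$ | $\varepsilon^{-27/13}$ | $\varepsilon^{-2}$ |

Thus every logarithm of $1/\varepsilon$ is removed from the main theorem of [1], and the number of rounds drops exponentially. The new number of rounds is optimal up to an additive constant, because $\varepsilon^{-\alpha_r}=O(1)$ forces $r\ge\log_3\log(1/\varepsilon)-O(1)$.

To our knowledge, the upper bound for regular distributions is new for every $r$, including $r=\infty$, and the pricing lower bound is new for finite $r$. For $r=\infty$, we do not claim the lower bound or the MHR special case as new; see [1, 5].

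The same algorithm removes the logarithms of $H$ and $1/\eta$ from the bound of [4].

**Theorem 2.** Let $0<\eta,\delta\le1/2$. For regular distributions on $[1,H]$, an $r$-round algorithm with $O(H\eta^{-2-\alpha_r}\log(1/\delta))$ queries finds, with probability at least $1-\delta$, a price earning at least $1-\eta$ times the optimal revenue.

A second algorithm removes the logarithms from the single-buyer bound of [2].

**Theorem 3.** For every horizon $T\ge2$ there is a pricing policy such that, for every regular distribution on $[0,1]$,
$$\mathbb E\sum_{t=1}^T\big(R-\mathrm{Rev}(p_t)\big)=O\big(\sqrt{RT}+\log^2T\big).$$
The policy does not know $R$. The minimax regret over regular distributions is $\Theta(\sqrt T)$.

**Method.** Reciprocal revenue is convex in reciprocal price. In each round we sample uniformly in that coordinate and then run an entire bisection search offline, on block averages. Only a constant number of blocks matter at each scale, and coarser blocks contain more observations. The failure probabilities therefore sum with no logarithmic loss.

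The stopping rule is an averaged form of the relative flatness idea of [1]. Localization by dyadic block averages is used in convex regression by Cai, Chen and Zhu [8]. Our proofs rely only on standard concentration inequalities and basic properties of relative entropy.

## 2. Preliminaries

If $R=0$, every price is optimal, so assume $R>0$. Define
$$f(u)=\mathrm{Rev}(1/u)\quad(u>0),\qquad f(0)=0,\qquad u^*=1/p^*.$$

Part (a) below is a form of the known characterization of regularity by convexity of $1/Q$ (see [9]). Part (b) is standard.

**Lemma 4.** For a regular distribution:

(a) the function $1/f:[0,\infty)\to(0,\infty]$ is convex;

(b) $R\le p^*$ and $Q(R)\ge1/2$.

*Proof.* (a) By regularity, the set
$$\{(q,y):0<q\le1,\ 0<y\le q\,v(q)\}=\{(q,y):q,y>0,\ q\le Q(y/q)\}$$
is convex. The projective map $(q,y)\mapsto(u,z)=(q/y,1/y)$ is a bijection of the open positive quadrant that takes segments to segments. It turns the condition $q\le Q(y/q)$ into $z\ge1/f(u)$. So the epigraph of $1/f$ is convex.

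(b) Let $q^*=Q(p^*)$. Then $R=p^*q^*\le p^*$. If $q^*\ge1/2$, then $Q(R)\ge q^*\ge1/2$. Otherwise, concavity of $q\,v(q)$ on $[q^*,1]$ gives $\frac12v(\frac12)\ge R/2$, so again $Q(R)\ge1/2$. ∎

By (a), $f$ is *quasi-concave*: $f(z)\ge\min\{f(x),f(y)\}$ whenever $z$ lies between $x$ and $y$. The same then holds for $\mathrm{Rev}$. Moreover, if $z=(1-\lambda)y+\lambda u^*$ with $\lambda\in[0,1]$, then
$$f(z)-f(y)\ \ge\ \lambda\,\frac{f(z)}R\,\big(R-f(y)\big).\tag{1}$$
This is trivial if $f(y)=0$. Otherwise, multiply $1/f(z)\le(1-\lambda)/f(y)+\lambda/R$ by $f(y)f(z)$.

Call $\rho\in(0,1]$ *valid* if $\rho\le R\le8\rho$. Let $Y$ be the average of $N$ independent $[0,1]$-valued variables, each with mean at most $8\rho$. Bernstein's inequality gives
$$\Pr[\,|Y-\mathbb EY|>\xi\,]\le2\exp\big(-N\xi^2/(24\rho)\big)\qquad(0<\xi\le8\rho).\tag{2}$$

**Lemma 5 (finding the scale).** Let $\tau\in(0,1]$, $\delta\le1/2$, $J=\lceil\log_2(1/\tau)\rceil$ and $\mathcal P_\tau=\{2^{-j-2}:0\le j\le J\}$. One round of $O((J+1)\log((J+1)/\delta))$ queries returns some $\rho\in\mathcal P_\tau$. If $R\ge\tau$, this $\rho$ is valid with probability at least $1-\delta$.

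*Proof.* By Hoeffding's inequality, this many queries estimate all of $Q(2^{-j})$, $0\le j\le J$, to within $1/8$ with probability at least $1-\delta$. Let $\hat p$ be the largest of these prices whose estimate is at least $3/8$, or $2^{-J}$ if there is none. Return $\rho=\hat p/4$.

Suppose the estimates are accurate. By Lemma 4(b), the largest power of two not exceeding $R$ qualifies, so $\hat p>R/2$. Also $Q(\hat p)\ge1/4$, so $\hat p/4\le R$. ∎

## 3. The upper bounds

Let $D(u)=R/f(u)-1$. This function is convex and nonnegative, and $D(u^*)=0$.

Call a compact interval $I\subset[0,\infty)$ of positive length *$t$-good* if $u^*\in I$ and $D\le t$ on some subinterval of length $|I|/8$. Nothing is required on the rest of $I$, where $f$ may jump to zero.

If $\rho$ is valid, then
$$[0,2/\rho]\text{ is }31\text{-good}.\tag{3}$$
Indeed, Lemma 4(b) gives $u^*\le1/\rho$, and it gives $f\ge\rho/4\ge R/32$ on $[1/\rho,2/\rho]$.

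### 3.1 One round

**Lemma 6.** Let $\rho\in(0,1]$, an interval $I$, and numbers $0<s\le1$, $s\le t\le31$ and $\delta\le1/2$ be given. One round of
$$O\Big(\frac{t}{\rho s^3}\log\frac1\delta\Big)$$
queries returns an interval $I'$ and a point $\hat u$. If $\rho$ is valid and $I$ is $t$-good, then with probability at least $1-\delta$, the interval $I'$ is $s$-good and $D(\hat u)\le s$.

*Proof.* Set
$$\beta=2^{-24}s,\qquad \xi=\beta\rho,\qquad h=\Big\lceil\log_2\frac{32t}\beta\Big\rceil,\qquad b=\Big\lceil\frac{24\log(64/\delta)}{\beta^2\rho}\Big\rceil.$$
For $0\le\ell\le h$, divide $I$ into $8\cdot2^\ell$ equal closed *blocks of level $\ell$*.

**Queries.** In each block of level $h$, draw $b$ independent uniform points $u$. For each point, post the price $1/u$ and record the revenue earned. If $u<1$, record $0$ without querying. Every record lies in $[0,1]$. There are at most $8\cdot2^hb$ queries, which is within the stated bound.

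For a block $B$ of any level, let $Y(B)$ be the average of its records. Its expectation is $\mu(B)=|B|^{-1}\int_Bf$.

**Offline search.** The window $W_\ell$ will consist of eight consecutive blocks of level $\ell$. Start with $W_0=I$. At level $\ell$, *mark* each block of $W_\ell$ whose $Y$-value is within $3\xi$ of the largest $Y$-value in the window.

- If two marked blocks have another block between them, stop. Let $B_1$ be the leftmost marked block, and let $B_2,B_3$ be the next two blocks. Return $I'=W_\ell$ and the midpoint $\hat u$ of $B_2$.
- Otherwise, either one block or two adjacent blocks are marked. Choose four consecutive blocks of $W_\ell$ that include the marked blocks and their neighbours in $W_\ell$. Their union is $W_{\ell+1}$.

If the search does not stop by level $h$, return $I$ and its midpoint.

**Step 1: concentration.** Call a block *relevant* if it belongs to a run of eight consecutive blocks of its level whose union contains $u^*$. Relevance does not depend on the data, and each level has at most 16 relevant blocks.

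A block of level $h-i$ has $2^ib$ records. By (2), the probability that some relevant block has $|Y(B)-\mu(B)|>\xi$ is at most
$$32\sum_{i\ge0}(\delta/64)^{2^i}\le\delta.$$
Assume from now on that this does not happen.

Let $M_\ell$ be the largest value of $\mu$ among the eight blocks of $W_\ell$. Whenever $u^*\in W_\ell$, these blocks are relevant, and so they satisfy
$$\mu(B)\ge M_\ell-\xi\ \Longrightarrow\ B\text{ is marked}\ \Longrightarrow\ \mu(B)\ge M_\ell-5\xi.\tag{4}$$

**Step 2: invariants.** The set $S=\{u\in I:f(u)\ge R-\xi\}$ is an interval containing $u^*$. We claim that every window satisfies
$$S\subseteq W_\ell\qquad\text{and}\qquad M_\ell\ge R/256.$$
This holds for $\ell=0$, because $f\ge R/32$ on an eighth of $I$.

Suppose it holds at level $\ell$ and the search continues. A block $B^\circ$ of mean $M_\ell$ is marked, so it is retained. One of its halves has mean at least $M_\ell$, and hence $M_{\ell+1}\ge M_\ell$.

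If some $x\in S$ were discarded, an unmarked block $B$ would lie between $x$ and $B^\circ$. The block $B^\circ$ contains a point where $f\ge M_\ell$. By quasi-concavity, $f\ge\min\{R-\xi,M_\ell\}\ge M_\ell-\xi$ on $B$. This contradicts (4) and proves the claim.

**Step 3: the search stops.** Take a subinterval of $I$ of length $|I|/8$ on which $D\le t$, and contract it towards $u^*$ by the factor $\beta/(8t)$. By convexity, $D\le\beta/8$ on the image. There we have $R-f=fD\le R\beta/8\le\xi$. Hence
$$|S|\ge\frac{\beta|I|}{64t}\ge4\cdot\frac{|I|}{8\cdot2^h}.$$
So $S$ contains three consecutive blocks of level $h$. If the search reaches level $h$, these blocks lie in $W_h$ and are marked by (4), so the search stops.

**Step 4: stopping certifies near-optimality.** At the stopping level, write $M=M_\ell$ and $m=M-5\xi$. By Step 2, $m\ge R/512$.

The block $B_1$ is marked, and so is some block at or to the right of $B_3$. By (4), both have mean at least $m$, so each contains a point where $f\ge m$. Quasi-concavity now gives
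$$f\ge m\text{ on }B_2,\qquad m\le\mu(B_i)\le M\quad(i=1,2,3).$$
We show that
$$R-m\le45\,\xi R/m.\tag{5}$$

*Suppose $u^*\in B_2$.* Let $y$ be either endpoint of $B_2$, and let $z=(1-\lambda)y+\lambda u^*$. By (1),
$$f(z)\ge f(y)+\lambda\frac mR\big(R-f(y)\big)\ge m+\lambda\frac mR(R-m).$$
Averaging on each side of $u^*$ gives $m+5\xi\ge\mu(B_2)\ge m+m(R-m)/(2R)$. This implies (5).

*Suppose $u^*$ is to the left of $B_2$.* Let $w$ be the block length. For $z\in B_2$, apply (1) with $y=z+w\in B_3$. Since $u^*$ lies in the window, $\lambda=w/(y-u^*)\ge1/8$. Averaging over $z$ gives
$$5\xi\ge\mu(B_2)-\mu(B_3)\ge\frac m{8R}\big(R-\mu(B_3)\big)\ge\frac m{8R}(R-M).$$
Thus $R-m\le5\xi+40\xi R/m$, which implies (5). The case where $u^*$ is to the right of $B_2$ is symmetric, with $B_1$ in place of $B_3$.

Finally, by (5), every point of $B_2$ satisfies
$$D\le\frac{R-m}m\le\frac{45\,\xi R}{m^2}\le45\cdot2^{18}\beta\le s.$$
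Since $u^*\in I'$ and $|B_2|=|I'|/8$, the interval $I'$ is $s$-good. ∎

### 3.2 Several rounds

**Proposition 7.** Let $\rho,\eta\in(0,1]$, $\delta\le1/2$ and a finite $r$ be given. There is an $r$-round algorithm that always uses $O(\rho^{-1}\eta^{-2-\alpha_r}\log(1/\delta))$ queries. If $\rho$ is valid, then with probability at least $1-\delta$ its output earns at least $(1-\eta)R$.

*Proof.* Put $K=\eta^{-1/(3^r-1)}$ and $a_j=2^j\eta K^{3^j-1}$. This sequence increases from $a_0=\eta$ to $a_r=2^r$, and
$$a_{j+1}/a_j^3=2\cdot4^{-j}\eta^{-2}K^2=2\cdot4^{-j}\eta^{-2-\alpha_r}.$$
Let $k$ be the least index with $a_k>1$, so that $1\le k\le r$.

Start from the interval in (3). For $j=k-1,\dots,0$, apply Lemma 6 to the current interval with $s=a_j$ and failure probability $2^{-j-1}\delta$. Use $t=31$ in the first call and $t=a_{j+1}$ afterwards.

With probability at least $1-\delta$, every call succeeds. The last point $\hat u$ then has $D(\hat u)\le\eta$, so the price $1/\hat u$ earns at least $R/(1+\eta)\ge(1-\eta)R$.

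Every call has $t\le31a_{j+1}$. So the number of queries is at most a constant times
$$\rho^{-1}\eta^{-2-\alpha_r}\sum_{j\ge0}4^{-j}\big(j+1+\log(1/\delta)\big)=O\big(\rho^{-1}\eta^{-2-\alpha_r}\log(1/\delta)\big).\qquad∎$$

### 3.3 Proof of the upper bound in Theorem 1, and of Theorem 2

First let $r$ be finite. We choose $\tau$ and accuracies $\eta(\rho)$ below.

Run Lemma 5 in the first round. In parallel, run Proposition 7 for every $\rho\in\mathcal P_\tau$, with accuracy $\eta(\rho)$. Give each procedure failure probability $\delta/5$. At the end, return the price computed for the scale that Lemma 5 selected.

At most four elements of $\mathcal P_\tau$ are valid. So if $R\ge\tau$, then with probability at least $1-\delta$ the selected $\rho$ is valid and the output earns at least $(1-\eta(\rho))R$. Lemma 5 costs $O(\tau^{-1}\log(1/\delta))$ queries, which is absorbed by both bounds below.

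*Theorem 1.* If $R<\varepsilon$, every price is $\varepsilon$-optimal. So take $\tau=\varepsilon$ and $\eta(\rho)=\varepsilon/(8\rho)$, which is at most $1$ on $\mathcal P_\tau$. For valid $\rho$, the loss is at most $\eta(\rho)R\le\varepsilon$. Since $0\le\alpha_r\le1$,
$$\sum_{\rho\in\mathcal P_\tau}\rho^{-1}(8\rho/\varepsilon)^{2+\alpha_r}\le8^3\varepsilon^{-2-\alpha_r}\sum_{\rho\in\mathcal P_\tau}\rho=O(\varepsilon^{-2-\alpha_r}).$$
This gives the claimed number of queries.

*Theorem 2.* Divide all values by $H$, so that $R\ge1/H$. Take $\tau=1/H$ and $\eta(\rho)=\eta$. The bound follows from $\sum_{\rho\in\mathcal P_\tau}\rho^{-1}=O(H)$.

For full adaptivity, use $r=\lceil\log_3(1+\log(1/\varepsilon))\rceil$ rounds, for which $\varepsilon^{-\alpha_r}\le e^2$. In Theorem 2, do the same with $\eta$ in place of $\varepsilon$. ∎

## 4. The lower bound in Theorem 1

We hide the optimum in a random sequence of nested cones, in the spirit of [7]. We then compare the real experiment with one in which round $k$ sees only the first $k$ cones. Making this comparison once, for the whole interaction, keeps the constant independent of $r$ and gives the factor $\log(1/\delta)$.

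### 4.1 Distributions from convex functions

Write prices as $p=3/8+x$. Let $V\ge0$ be convex, piecewise linear and 1-Lipschitz, with $V(x)=|x|$ for $|x|\ge1/100$. Define
$$Q_V(p)=\tfrac34-2x-V(x)\qquad(|x|\le\tfrac14).$$
This function decreases from $1$ to $0$, so it defines a distribution on $[1/8,5/8]$. Its density $2+V'$ is nondecreasing. The distribution is therefore MHR, and hence regular.

For $|x|\le1/100$ we have $Q_V(p)\in[0.72,0.77]$. Elsewhere $Q_V$ does not depend on $V$. Bernoulli relative entropy satisfies $\mathrm{kl}(a,b)\le(a-b)^2/(b(1-b))$. So any two such functions $U,V$ satisfy, at every price,
$$\mathrm{kl}\big(Q_U(p),Q_V(p)\big)\le6\big(U(x)-V(x)\big)^2.\tag{6}$$

**Lemma 8.** Suppose $V$ has its minimum at $c$, where $|c|\le1/100$, and all slopes of $V$ have absolute value at least $1/2$. Then every $\varepsilon$-optimal price is within $8\varepsilon$ of $3/8+c$.

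*Proof.* Revenue is concave on the support, because the density is nondecreasing. Its derivative there is
$$-4x-V(x)-(\tfrac38+x)V'(x).$$
We have $|4c+V(c)|\le0.05$ and $(3/8+c)/2\ge0.18$. So at $x=c$ the left derivative is at least $1/8$ and the right derivative is at most $-1/8$. By concavity, $R-\mathrm{Rev}(p)\ge|x-c|/8$ on the support.

Outside the support, $\mathrm{Rev}\le1/8$, whereas $R\ge\mathrm{Rev}(3/8)>1/4$. So no price there is $\varepsilon$-optimal. ∎

### 4.2 Parameters

Let $\Lambda=(60000\,\varepsilon)^{-\alpha_r/2}$.

- If $\Lambda\ge5$, then $r$ is finite. Set $d=r$ and $K=\lfloor\Lambda/5\rfloor$.
- If $\Lambda<5$, set $d=0$ and $K=1$.

In both cases $K\ge\Lambda/10$. Since $\alpha_r\le1$, it follows that
$$K^2\ge\varepsilon^{-\alpha_r}/(6\cdot10^6).\tag{7}$$

Define integers by $\omega_0=1$ and $\omega_{j+1}=2^{j+4}K^2\omega_j^3$. By induction,
$$\omega_j=2^{-j/2}(2^{9/4}K)^{3^j-1}\le(5K)^{3^j-1}.$$
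Now set
$$\begin{aligned}
w_k&=600\,\varepsilon\,\omega_{d-k}\quad(0\le k\le d), & w_{d+1}&=w_d/64,\\
m_k&=K^2\omega_{d-k}^2\quad(1\le k\le d), & m_{d+1}&=8,\\
\gamma_k&=2^{-(d-k)-3}\quad(1\le k\le d+1).
\end{aligned}$$
These choices give $w_0\le1/100$ and $\sum_k\gamma_k<1/2$. They also give
$$w_k=\frac{\gamma_kw_{k-1}}{2m_k}\quad(1\le k\le d+1),\qquad \frac{w_k^2}{m_k}=\frac{(600\varepsilon)^2}{K^2}\quad(1\le k\le d).\tag{8}$$

### 4.3 The random instance

Start with $c_0=h_0=0$, $s_0=1$, $V_0(x)=|x|$ and $A_0=(-w_0,w_0)$.

For $k=1,\dots,d+1$, divide the interval of radius $\gamma_kw_{k-1}/2$ about $c_{k-1}$ into $m_k$ equal pieces. Choose one piece uniformly at random, and let $c_k$ be its centre. By (8), its interior is $A_k=(c_k-w_k,c_k+w_k)$. Put
$$s_k=s_{k-1}-\gamma_k,\qquad h_k=h_{k-1}+\tfrac12\gamma_kw_{k-1},$$
$$V_k(x)=\max\{V_{k-1}(x),\ h_k+s_k|x-c_k|\}.$$
The intervals $A_k$ are nested, and $1/2<s_k\le1$. We need two further properties.

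**(i) On $A_k$ we have $V_k(x)=h_k+s_k|x-c_k|$.** By induction, $V_{k-1}\le h_{k-1}+\gamma_kw_{k-1}/2=h_k$ on $A_k$, so the new cone attains the maximum there.

**(ii) Outside $A_{k-1}$ we have $V_k=V_{k-1}$.** If $y=|x-c_{k-1}|\ge w_{k-1}$, then
$$h_k+s_k|x-c_k|\le h_{k-1}+\gamma_kw_{k-1}+s_ky\le h_{k-1}+s_{k-1}y\le V_{k-1}(x).$$

Thus every $V_k$ meets the conditions of §4.1. The hard instance is $V=V_{d+1}$, to which Lemma 8 applies with $c=c_{d+1}$.

Given $c_1,\dots,c_d$, the eight possible values of $c_{d+1}$ are spaced $2w_{d+1}>16\varepsilon$ apart. So any price is $\varepsilon$-optimal for at most one of them.

By (ii), $V=V_k$ outside $A_k$. Both functions are 1-Lipschitz, so $|V-V_k|\le2w_k$ inside $A_k$. By (6),
$$\mathrm{kl}\big(Q_{V_k}(p),Q_V(p)\big)\le24\,w_k^2\,\mathbf 1\{x\in A_k\}.\tag{9}$$

### 4.4 Change of measure

Fix an $r$-round algorithm with budget $n$ that succeeds with probability at least $1-\delta$ on every MHR distribution. Consider two joint laws of the random instance, the algorithm's random seed and the answers.

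- Under $\mathbb P$, every query is answered according to $Q_V$.
- Under $\widetilde{\mathbb P}$, if $d=r$, the queries of round $k$ are answered according to $Q_{V_k}$. If $d=0$, all queries are answered according to $Q_{V_0}$.

Suppose $d=r$. Under $\widetilde{\mathbb P}$, the answers before round $k$ use only $c_1,\dots,c_{k-1}$. So, given these centres and the batch submitted in round $k$, the interval $A_k$ is uniform among $m_k$ disjoint intervals. If $n_k$ is the size of that batch, the expected number of its queries with $x\in A_k$ is at most $\widetilde{\mathbb E}[n_k]/m_k$.

The chain rule for relative entropy, together with (9) and (8), now gives
$$\mathrm{KL}(\widetilde{\mathbb P}\,\|\,\mathbb P)\le\sum_{k=1}^r\frac{24w_k^2}{m_k}\,\widetilde{\mathbb E}[n_k]\le\frac{24\,(600\varepsilon)^2\,n}{K^2}.\tag{10}$$
If $d=0$, the final bound in (10) follows directly from (9) with $k=0$, for any number of rounds.

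Let $F$ be the event that the output is not $\varepsilon$-optimal for $Q_V$. By assumption, $\mathbb P(F)\le\delta$. Under $\widetilde{\mathbb P}$, no answer uses the last random choice $c_{d+1}$, so $\widetilde{\mathbb P}(F)\ge7/8$.

A Bernoulli variable with mean at least $7/8$ has entropy below $0.38$ nats. By data processing and $\delta\le1/2$,
$$\mathrm{KL}(\widetilde{\mathbb P}\,\|\,\mathbb P)\ge\tfrac78\log(1/\delta)-0.38\ge\tfrac14\log(1/\delta).$$
Combining this with (10) and (7) gives $n=\Omega(\varepsilon^{-2-\alpha_r}\log(1/\delta))$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

A good interval may contain very poor prices, so low regret needs a different algorithm. We first find an interval on which revenue is of order $R$ everywhere. We then shrink it using trimmed geometric grids, a device used in [6] for optimization error.

If $R<1/T$, every policy has regret at most $1$, so assume $R\ge1/T$. The policy has three stages and is cut off after $T$ periods.

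**Stage 1: the scale.** Apply Lemma 5 with $\tau=\delta=1/T$. This costs $O(\log^2T)$ regret, and its failure adds at most $1$ to the expected regret. Assume from now on that $\rho$ is valid.

**Stage 2: a safe interval.** Start with $a=\rho$ and $b=2$. Repeat the following step $\lceil\log_2(2T)\rceil$ times. Estimate the revenue at $(a+b)/2$ to within $\rho/8$, with failure probability $T^{-2}$. If the estimate is at least $\rho/4$, move $a$ to the midpoint. Otherwise move $b$ there. A midpoint above $1$ has revenue zero and needs no queries.

By (2), each step uses $O(\rho^{-1}\log T)$ queries, each of regret at most $8\rho$. So this stage costs $O(\log^2T)$, and its failure adds $O(1)$. Assume that all its estimates are accurate.

By Lemma 4(b) and quasi-concavity, $\mathrm{Rev}\ge\rho/2$ on $[\rho,p^*]$. So $b>p^*$ throughout. Also $\mathrm{Rev}(a)\ge\rho/8$ throughout. At the end $b-a\le1/T$, so the price $\min\{a,p^*\}$ earns at least $R-1/T$. Hence $I_0=[1/a,1/\rho]$ satisfies
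$$\rho/8\le f\le8\rho\ \text{ on }I_0,\qquad \max_{I_0}f\ge R-1/T.\tag{11}$$

**Stage 3: shrinking.** Put
$$\sigma=\sqrt{\rho/T},\qquad\Delta_k=8\rho\,2^{-k},\qquad K_k=\Delta_k/\sigma.$$
For $k=0,1,\dots$, as long as $K_k\ge2$, run the following phase.

1. Parametrize $I_k$ affinely by $[0,1]$, and trim it to $[K_k^{-2},1-K_k^{-2}]$.
2. Divide the trimmed interval into $O(\log K_k)$ cells, each of length at most $2^{-10}$ times its distance from $\{0,1\}$. Geometric grids from both ends achieve this.
3. Estimate $f$ at all cell endpoints to within $\Delta_k/16$, with total failure probability at most $K_k^{-2}$. By (2), this takes $n_k=O(\rho\Delta_k^{-2}\log^2K_k)$ queries.
4. Retain the endpoints whose estimates are within $3\Delta_k/16$ of the largest. Let $I_{k+1}$ be their convex hull.

At the first $k$ with $K_k<2$, post $1/u$ for any $u\in I_k$ in all remaining periods.

Write $\operatorname{osc}_If=\sup_If-\inf_If$. By (11), $\operatorname{osc}_{I_0}f\le\Delta_0$.

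**Claim.** If $\operatorname{osc}_{I_k}f\le\Delta_k$ and the estimates in phase $k$ are accurate, then
$$\operatorname{osc}_{I_{k+1}}f\le\Delta_{k+1},\qquad \max_{I_{k+1}}f\ge\max_{I_k}f-64\sigma/K_k.$$

*Proof.* Let $f_+$ and $f_-$ be the supremum and infimum of $f$ on $I_k$. There the convex function $1/f$ has oscillation at most $\Delta_k/(f_+f_-)$. So for $x,y\in I_k$ and $z=(1-\lambda)x+\lambda y$,
$$f(x)-f(z)=f(x)f(z)\Big(\frac1{f(z)}-\frac1{f(x)}\Big)\le\lambda\Delta_k\frac{f_+}{f_-}\le64\lambda\Delta_k.\tag{12}$$

If $x$ and $z$ lie in one cell, take $y$ to be the endpoint of $I_k$ beyond $z$. Then $\lambda\le2^{-10}$, so $f$ varies by at most $\Delta_k/16$ on each cell.

If $x$ was trimmed away, take $z$ to be the nearest untrimmed point and $y$ the far endpoint of $I_k$. Then $\lambda\le K_k^{-2}$. So the maximum $M$ of $f$ on the trimmed interval satisfies
$$M\ge f_+-64\Delta_kK_k^{-2}=f_+-64\sigma/K_k.$$

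Both endpoints of a cell in which $M$ is attained have estimates at least $M-2\Delta_k/16$. No estimate exceeds $M+\Delta_k/16$. So both endpoints are retained, and $\max_{I_{k+1}}f=M$.

Every retained point has an estimate of at least $M-5\Delta_k/16$, and hence a value of at least $M-6\Delta_k/16$. Quasi-concavity extends this bound to all of $I_{k+1}$. ∎

**Summing the regret.** The numbers $K_k$ halve from phase to phase and are at least $2$. Hence $\sum_k1/K_k\le1$ and $\sum_k(\log^2K_k)/K_k=O(1)$.

Suppose all phases before $k$ are accurate. By the claim, every point of $I_k$ loses at most $\Delta_k+64\sigma+1/T$. The intervals are nested, so this bound covers every later price, even if later phases fail.

We charge $64\sigma+1/T$ to every period. Beyond that charge:

- phase $k$ costs at most $n_k\Delta_k$ if no earlier phase failed;
- a first failure in phase $k$ has probability at most $K_k^{-2}$ and costs at most $T\Delta_k$;
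- if no phase fails, the final price costs at most $2\sigma$ per period.

Since $\rho=\sigma^2T$, the expected regret of Stage 3 is at most
$$1+66\sigma T+\sum_k\big(n_k\Delta_k+K_k^{-2}T\Delta_k\big)=1+O(\sigma T)\Big(1+\sum_k\frac{\log^2K_k}{K_k}\Big)=O\big(1+\sqrt{RT}\big).$$
This proves the upper bound.

For the lower bound, suppose a policy has expected regret at most $B$ on every regular distribution. By Markov's inequality, a uniformly random one of its $T$ prices is $(2B/T)$-optimal with probability at least $1/2$. By Theorem 1, either $2B/T>10^{-5}$ or $T=\Omega((T/B)^2)$. In both cases $B=\Omega(\sqrt T)$. ∎
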